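\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[nameinlink,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\OPT}{\mathrm{OPT}}
\renewcommand{\epsilon}{\varepsilon}

\title{Majorized Flows and a Tight Bound for Fair Price Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fairly the gains from price discrimination can be divided among buyers. An intermediary who knows the buyers' values sends signals to a monopolist, who posts a revenue-maximizing price for each signal. A signaling scheme is $\alpha$-majorized if it is within a factor $\alpha$ of optimal for all non-negative, symmetric, monotone, concave functions of the buyers' surpluses at once. Banerjee, Munagala, Shen, and Wang (SODA 2024) showed that the best guarantee lies between $1.5$ and $8$. We prove that it is exactly $2$. Our scheme is computable in polynomial time, always sells the good, and gives weakly more surplus to buyers with higher values. We also determine the cost of fairness: for every $\alpha\ge2$, an $\alpha$-majorized scheme can keep a $1-1/\alpha$ fraction of the optimal consumer surplus, and no larger fraction can be guaranteed.
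\end{abstract}

\tableofcontents
\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

Ad exchanges, retail marketplaces, and data brokers often know more about a buyer than the seller does. Such an intermediary does not set prices, but it influences them by deciding what the seller learns. Bergemann, Brooks, and Morris~\cite{BBM15} showed that this influence can work entirely in the buyers' favor. The intermediary can segment the market so that the good is always sold, while the seller earns no more than it would from a uniform price. The total consumer surplus is then as large as possible.

A large total can be shared very unequally. Buyers with low values hold down the price in their segment, and the benefit goes to the buyers with higher values who are pooled with them. A buyer with an intermediate value can play either role, so the intermediary must decide whom to favor. Utilitarian, Nash, and egalitarian welfare lead to different decisions, and there is little reason to expect agreement on which objective is right.

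\paragraph{One Scheme for All Objectives.} Banerjee, Munagala, Shen, and Wang~\cite{BMSW24} proposed to avoid this choice by using approximate majorization. A signaling scheme is \emph{$\alpha$-majorized} if, for every $m$, the worst-off $m$ fraction of the buyers gets at least $1/\alpha$ of the surplus that the worst-off $m$ fraction gets in any other scheme. They constructed an $8$-majorized scheme for every prior, and showed that no factor below $1.5$ is possible. They also showed that insisting on the maximum total surplus can make the factor unbounded. Their work leaves open the following question.

\begin{quote}
What is the smallest $\alpha$ such that every market has an $\alpha$-majorized signaling scheme, and how much consumer surplus must be given up to achieve a given level of fairness?
\end{quote}

To our knowledge, neither of their two bounds has been improved since.

\paragraph{Summary of Results.} We answer both parts of the question exactly; the formal statements are in \cref{sec:model}. Every prior has a $2$-majorized scheme (\cref{thm:main}). Like the scheme of~\cite{BMSW24}, it is efficient, monotone, and computable in polynomial time. No factor below $2$ can be guaranteed, even with three buyer values (\cref{thm:lb}). The same two theorems show that, for every $\alpha\ge2$, the worst-case cost of being $\alpha$-majorized is a $1/\alpha$ fraction of the optimal consumer surplus.

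The method also applies to two other notions of fairness. If buyers belong to groups with arbitrary value distributions, we obtain a $3.17$-majorized scheme across groups (\cref{thm:groups}). If lower values are given higher welfare weights, we obtain a single scheme that is a $2$-approximation for all such weights, and this factor is again tight (\cref{thm:weights}).

\paragraph{Technical Highlight: Rounding a Majorized Flow.} Our plan is taken from a later paper of the same authors~\cite{BMSW25}, on fair selection among candidates. They relax the set of signaling policies to flows in a network with one source and many sinks, use the fact that such a network has an exactly majorized flow~\cite{Vei71,Meg74}, and round that flow to a policy. The advantage is that the rounding only needs to preserve each agent's utility separately, so sorting the utilities causes no further loss.

We show that price discrimination also has such a relaxation. The commodity that flows is surplus. A buyer supplies at most its own value, and this supply pays for lowering the prices of other buyers through the range above that value. Rounding with signals supported on two values already gives the factor $3.17$ (\cref{sec:warmup}).

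To reach the factor $2$, we use signals with larger supports, and this creates a difficulty. To keep the price low for a high-value buyer, we add buyers with intermediate values to its signal. These buyers pay the low price too, and so they absorb surplus that the flow had routed elsewhere. We make them return it, by handing over part of the low-price signals that were built for them. This exchange works whenever the average price prescribed by the flow is non-decreasing in the buyer's value (\cref{thm:round}). The majorized flow has exactly this property (\cref{lem:structure}).

\subsection{Related Work}

\paragraph{Price Discrimination via Signaling.} The model of~\cite{BBM15} is an instance of Bayesian persuasion~\cite{KG11}. Its analysis uses segments in which the seller is indifferent among all prices in the support, and our extension step in \cref{sec:open} builds such segments incrementally. Cummings et al.~\cite{CDHW20} compute segmentations by linear programming, as we do in our last step. Doval and Smolin~\cite{DS24} study the geometry of the attainable welfare profiles in general persuasion problems. Our relaxation gives an explicit constant-factor approximation of this set for monopoly pricing.

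\paragraph{Fair Segmentation.} The closest work is~\cite{BMSW24}. It approximates prefix sums in the order of values within a factor of $4$, and then loses another factor of $2$ in an ironing step that handles sorted prefix sums. We borrow from it the idea of splitting each type into two halves, one that gives surplus and one that takes it, as well as the use of binary signals. The benchmark in \cref{lem:structure}(c) is also in the spirit of its prefix bounds and ironing. Augias, Ghersengorin, and Barreto~\cite{AGB24} characterize the optimal segmentations for objectives that prioritize low values, and show that they induce progressive pricing. Their optimal segmentation depends on the objective, whereas we seek one scheme for all objectives. A separate literature imposes fairness constraints on the seller's prices directly~\cite{CEL22,SY25}.

\paragraph{Majorization.} Majorization is classical~\cite{HLP34}, and its approximate form is developed in~\cite{GMP05,GM06}. Exactly majorized points exist for single-source flows and for polymatroids~\cite{Vei71,Meg74,Fuj80}. These results were brought to persuasion in~\cite{BMSW25}, whose guarantee was extended to submodular constraints in~\cite{BMSZ25}. Both papers concern a receiver who selects among agents by posterior mean, a setting in which no constant factor is possible.

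\section{Our Model and Results}
\label{sec:model}

We use the model of~\cite{BMSW24}. A seller has an unlimited supply of a good at zero cost, and faces a unit mass of unit-demand buyers. There are $n$ \emph{types}. Type $i$ has value $v_i$ and mass $f_i>0$, where $0<v_1<\dots<v_n$ and $\sum_i f_i=1$. A buyer purchases whenever the price is at most its value. We write $a^+=\max\{a,0\}$ and
\[
F_k=\sum_{j\le k}f_j,\qquad W_k=\sum_{j<k}f_jv_j .
\]

\subsection{Signaling Model}

A \emph{signal} is a nonzero vector $x\in\R_{\ge0}^n$, where $x_i$ is the mass of type-$i$ buyers for whom it is sent. The seller's posterior is proportional to $x$. Let $x(\ge q)=\sum_{i:v_i\ge q}x_i$. The seller posts the lowest price $\pi(x)$ that maximizes $q\cdot x(\ge q)$ over $q$.

A \emph{signaling scheme} $\Z$ is a finite collection of signals that sum to $f$. The expected surplus of a buyer of type $i$ is
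\[
U_i(\Z)=\frac1{f_i}\sum_{x\in\Z}x_i\,(v_i-\pi(x))^+ .
\]
A scheme is \emph{efficient} if every buyer purchases, and \emph{monotone} if $U_1(\Z)\le\dots\le U_n(\Z)$. To \emph{reveal} some buyers is to put them in signals that each contain a single value. Revealed buyers purchase and get no surplus.

The \emph{total consumer surplus} is $\sum_if_iU_i(\Z)$, and $\OPT$ denotes its maximum over all schemes. By~\cite[Theorem 1]{BBM15},
\begin{equation}
\label{eq:bbm}
\OPT=\sum_if_iv_i-\max_kv_k(1-F_{k-1}),
\end{equation}
and this maximum is attained by an efficient scheme.

\subsection{Fairness via Approximate Majorization}

For $u\in\R^n_{\ge0}$ and $m\in[0,1]$, the surplus of the worst-off mass $m$ of buyers is
\[
\Pre_m(u)=\min\Big\{\sum_iz_iu_i \;:\; 0\le z_i\le f_i,\ \sum_iz_i=m\Big\}.
\]

\begin{definition}[$\alpha$-majorization]
\label{def:maj}
Let $\alpha\ge1$. A scheme $\Z$ is \emph{$\alpha$-majorized} if $\alpha\cdot\Pre_m(U(\Z))\ge\Pre_m(U(\Z'))$ for all $m\in[0,1]$ and all schemes $\Z'$.
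\end{definition}

This is equivalent to being an $\alpha$-approximation for every non-negative, symmetric, non-decreasing, concave function of the individual buyers' expected surpluses~\cite{GM06,BMSW24}. Our proofs use only \cref{def:maj} and the following standard criterion.

\begin{lemma}
\label{lem:criterion}
Let $t,u\in\R_{\ge0}^n$. Suppose that for each $\tau\ge0$, the set $S=\{i:t_i\le\tau\}$ satisfies $\sum_{i\in S}f_iu_i\le\sum_{i\in S}f_it_i$. Then $\Pre_m(u)\le\Pre_m(t)$ for all $m$.
\end{lemma}
\begin{proof}
For every feasible $z$ and every $\tau\ge0$, we have $\sum_if_i\min\{u_i,\tau\}\le\sum_iz_iu_i+\tau(1-m)$. Equality holds when $z$ takes the smallest entries of $u$ and $\tau$ is the largest entry taken (or $0$ if $m=0$). Hence
\[
\Pre_m(u)=\max_{\tau\ge0}\Big(\sum_if_i\min\{u_i,\tau\}-\tau(1-m)\Big),
\]
and likewise for $t$. For each $\tau$, the hypothesis gives
\[
\sum_if_i\min\{u_i,\tau\}\le\sum_{i\in S}f_iu_i+\tau\sum_{i\notin S}f_i\le\sum_if_i\min\{t_i,\tau\}.\qedhere
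\]
\end{proof}

\begin{example}
\label{ex:running}
Consider the running instance of~\cite{BMSW24}, with values $1,2,5,6$ and equal masses, and rescale each mass to $1$. Send the signals
\[
\Big(\frac12,\frac12,0,0\Big),\qquad \Big(0,\frac12,\frac14,\frac1{12}\Big),\qquad \Big(0,0,\frac1{12},\frac5{12}\Big),
\]
and reveal all other buyers. The three prices are $1$, $2$, and $5$. For instance, in the second signal, the prices $2,5,6$ earn $5/3,5/3,1/2$. The surplus vector is $(0,\frac12,\frac34,\frac34)$. We will see that no scheme has a larger prefix sum than the vector $(0,1,\frac32,\frac32)$, so this scheme is $2$-majorized.
\end{example}

\subsection{Our Results}

\paragraph{The Optimal Factor.} Our main result is the following. Statements about running time assume rational inputs.

\begin{theorem}[Proved in \cref{sec:main}]
\label{thm:main}
Every prior has a $2$-majorized scheme that is efficient, is monotone, uses at most $n$ signals, and is computable in polynomial time. Moreover, for every $\alpha\ge2$, there is an efficient $\alpha$-majorized scheme with total consumer surplus $(1-1/\alpha)\cdot\OPT$.
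\end{theorem}

Both the factor and the trade-off are optimal.

\begin{theorem}[Proved in \cref{sec:lb}]
\label{thm:lb}
For every $\delta\in(0,1/2]$, there is a prior with three types and $\OPT>0$ on which, for every $\alpha\ge1$, every $\alpha$-majorized scheme has total consumer surplus at most $(1-1/\alpha+4\delta)\cdot\OPT$. In particular, this prior has no $\alpha$-majorized scheme with $\alpha<2/(1+4\delta)$.
\end{theorem}

\paragraph{Groups.} Suppose that the buyers are partitioned into finitely many groups, with arbitrary and possibly overlapping value distributions. The intermediary sees each buyer's group and value, while the seller sees only the signal. The utility of a group is the average surplus of its members. Majorization \emph{across groups} is defined as in \cref{def:maj}, with groups and their masses in place of types and their masses.

\begin{theorem}[Proved in \cref{sec:warmup}]
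\label{thm:groups}
For every prior and every partition into groups, there is an efficient scheme that is $\frac{2e}{e-1}$-majorized across groups, where $\frac{2e}{e-1}<3.17$. Each of its signals contains at most two values.
\end{theorem}

\paragraph{Pareto Weights.} Welfare weights that decrease with the value are a standard way to express redistributive goals~\cite{AGB24}. The resulting objectives are not symmetric, but our rounding theorem handles them too.

\begin{theorem}[Proved in \cref{sec:weights,sec:lb}]
\label{thm:weights}
Every prior has an efficient scheme that is a $2$-approximation to $\max_{\Z}\sum_i\lambda_if_iU_i(\Z)$ simultaneously for all $\lambda_1\ge\dots\ge\lambda_n\ge0$. No smaller factor holds for all priors.
\end{theorem}

\section{Warmup: Binary Signals and Group Fairness}
\label{sec:warmup}

In this section we construct the flow relaxation and give a simple rounding procedure. To cover groups at the same time, we index buyers by \emph{classes}. A class $c$ consists of the buyers with a given value $v(c)$ in a given group, and has mass $f(c)>0$. Signals and surpluses are indexed by classes in the obvious way. When there are no groups, the classes are the types.

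\subsection{Reduction to Network Flow}

Let $d_{ck}=(v(c)-v_k)^+$, which is non-increasing in $k$. Let $\P$ be the set of non-negative vectors $t$ that satisfy
\begin{equation}
\label{eq:P}
\sum_cf(c)\,(t_c-d_{ck})^+\le W_k,\qquad\forall k\in[n].
\end{equation}
Constraint $k$ says that any surplus beyond what the uniform price $v_k$ would give must be paid for by the values of the buyers below $v_k$. Constraint $1$ gives $t_c\le v(c)-v_1$, so $\P$ is compact.

\begin{lemma}
\label{lem:relax}
Every scheme $\Z$ has $U(\Z)\in\P$.
\end{lemma}
\begin{proof}
Fix $k$. For any value $v$ and price $\pi$, we have $(v-\pi)^+\le(v-v_k)^++(\min\{v,v_k\}-\pi)^+$. Summing over the buyers of class $c$ gives
\[
f(c)\,(U_c(\Z)-d_{ck})^+\le\sum_{x\in\Z}x_c\,\big(\min\{v(c),v_k\}-\pi(x)\big)^+ .
\]
It therefore suffices to show that every signal $x$, with price $\pi=\pi(x)$, satisfies
\[
\sum_cx_c\,\big(\min\{v(c),v_k\}-\pi\big)^+\le\sum_{c:\,v(c)<v_k}x_c\,v(c).
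\]
If $\pi\ge v_k$, the left side is $0$. Otherwise it equals
\[
\sum_{c:\,\pi\le v(c)<v_k}x_c\,v(c)+\big(v_k\cdot x(\ge v_k)-\pi\cdot x(\ge\pi)\big).
\]
The term in parentheses is at most $0$, because $\pi$ is an optimal price.
\end{proof}

\paragraph{The Network.} There is a source $s$, a node $\ell_j$ for each interval $[v_j,v_{j+1}]$ with $j\in[n-1]$, and a sink for each class. The edges are as follows.
\begin{itemize}
\item The edge $(s,\ell_j)$ has capacity $f_jv_j$.
\item For $j<n-1$, the edge $(\ell_j,\ell_{j+1})$ has infinite capacity.
\item If $v_j<v(c)$, there is an edge $(\ell_j,c)$ with capacity $f(c)(v_{j+1}-v_j)$.
\end{itemize}

\begin{lemma}
\label{lem:flow}
A non-negative vector $t$ lies in $\P$ if and only if some feasible flow delivers exactly $f(c)t_c$ to each sink $c$.
\end{lemma}
\begin{proof}
Connect each $c$ to a new common sink by an edge of capacity $f(c)t_c$. In a cut of finite capacity, the interval nodes on the source side are $\{\ell_j:j\ge k\}$ for some $k\in[n]$. The edges out of $s$ contribute $W_k$. Node $c$ contributes $f(c)t_c$ if it is on the source side, and $f(c)d_{ck}$ otherwise. By the max-flow min-cut theorem, the required flow exists if and only if
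\[
\sum_cf(c)t_c\le W_k+\sum_cf(c)\min\{t_c,d_{ck}\},\qquad\forall k\in[n].
\]
This is \cref{eq:P}.
\end{proof}

\paragraph{Supplies and Breakpoints.} Both of our rounding procedures start from the following quantities. Given $t\in\P$, take the flow from \cref{lem:flow}, scale it by $1/2$, and decompose it into paths. Let $y_{jc}$ be the flow on the paths that start with the edge $(s,\ell_j)$ and end at $c$. We view it as the surplus that type $j$ supplies to class $c$. The capacities at the source give
\begin{equation}
\label{eq:supply}
\sum_c\frac{y_{jc}}{v_j}\le\frac{f_j}{2}.
\end{equation}

Now fix a class $c$ with value $v_i$, and let $h=f(c)/2$ and $p_c=v_i-t_c$. We call $p_c$ the \emph{target price} of $c$. We have $y_{jc}=0$ for $j\ge i$, and $\sum_jy_{jc}=ht_c$. Define the \emph{breakpoints} of $c$ by $r_j=p_c+\frac1h\sum_{l\le j}y_{lc}$ for $0\le j<i$. They satisfy
\begin{equation}
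\label{eq:break}
p_c=r_0\le r_1\le\dots\le r_{i-1}=v_i,\qquad y_{jc}=h(r_j-r_{j-1}),\qquad v_j\le r_{j-1}\quad(1\le j<i).
\end{equation}
To see the last inequality, note that a path counted in $\sum_{l\ge j}y_{lc}$ enters $c$ from a node $\ell_{l'}$ with $l'\ge j$. These edges have total capacity $f(c)(v_i-v_j)$, so $h(v_i-r_{j-1})\le h(v_i-v_j)$.

Finally, for $r\in[p_c,v_i]$, let $z_j(r)$ be the length of $(r_{j-1},r_j]\cap(p_c,r]$. Then $\sum_jz_j(r)=r-p_c$.

\subsection{Rounding with Binary Signals\texorpdfstring{: Proof of \cref{thm:groups}}{}}

\begin{lemma}
\label{lem:binary}
For every $t\in\P$, there is an efficient scheme $\Z$, with at most two values in each signal, such that $U(\Z)=\frac{e-1}{2e}\cdot t$.
\end{lemma}
\begin{proof}
Consider a class $c$ with value $v_i$ and $t_c>0$, and let $\rho=v_i-t_c/e$. For each $j<i$ with $z_j(\rho)>0$, create a signal that contains
\[
\text{mass }\frac{h\,z_j(\rho)}{v_j}\text{ of type }j\qquad\text{and}\qquad\text{mass }\frac{h\,z_j(\rho)}{v_i-v_j}\text{ of class }c.
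\]
The type-$j$ buyers are drawn proportionally from the classes with value $v_j$. The prices $v_j$ and $v_i$ earn the same revenue, so the seller posts $v_j$, and class $c$ gets surplus $h\,z_j(\rho)$. Its total over all $j$ is $h(\rho-p_c)=\frac{e-1}{2e}f(c)t_c$.

It remains to check that there are enough buyers. By \cref{eq:break}, every $q\in(r_{j-1},r_j]$ is at least $v_j$. So the mass of class $c$ used as the higher value of a signal is
\[
h\sum_{j<i}\frac{z_j(\rho)}{v_i-v_j}\le h\int_{p_c}^{\rho}\frac{\mathrm{d}q}{v_i-q}=h.
\]
Since $h\,z_j(\rho)\le y_{jc}$, \cref{eq:supply} shows that at most half of each class is used as the lower value. We reveal the remaining buyers.
\end{proof}

We next recall the weighted form of the theorem on majorized flows, together with its short proof.

\begin{theorem}[Majorized flows~\cite{Vei71,Meg74,Fuj80}]
\label{thm:flows}
Consider a network with one source whose outgoing edges have finite capacities, and with sinks $g$ that have weights $\omega_g>0$. There is a feasible flow whose inflows $(b_g)$ have the following property. For every $\tau$, no feasible flow sends more in total to the sinks $\{g:b_g/\omega_g\le\tau\}$.
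\end{theorem}
\begin{proof}
The feasible inflow vectors form a polymatroid~\cite{Meg74}, so the sets that are tight at a given point are closed under union and intersection. Let $b$ maximize $\sum_g\omega_g\ln(1+b_g/\omega_g)$. No coordinate can be increased, so each $g$ lies in a smallest tight set $T(g)$. If some $g'\in T(g)$ had $b_{g'}/\omega_{g'}>b_g/\omega_g$, then moving a little flow from $g'$ to $g$ would be feasible and would improve the objective. Hence $\{g:b_g/\omega_g\le\tau\}$ is a union of sets $T(g)$, and is tight.
\end{proof}

\begin{proof}[Proof of \cref{thm:groups}]
Merge the sinks of the classes in each group, and apply \cref{thm:flows} with the group masses as weights. By \cref{lem:flow}, the resulting flow defines a point $t\in\P$. By \cref{lem:relax,lem:flow}, the total surpluses of the groups under any scheme form a feasible inflow vector. Hence \cref{lem:criterion}, applied to groups, shows that the group averages of $t$ have prefix sums at least as large as those of any scheme. The scheme of \cref{lem:binary} gives every group an $\frac{e-1}{2e}$ fraction of its average under $t$.
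\end{proof}

\section{Optimal Majorization\texorpdfstring{: Proof of \cref{thm:main}}{}}
\label{sec:main}

From now on, the classes are the types. The warmup loses a factor of $1-1/e$ because it discards the supply that corresponds to the range $(\rho,v_i]$. That supply may come from types just below $v_i$, and binary signals would need too many type-$i$ buyers to collect it. We will use it instead to enlarge signals that have lower prices.

\subsection{Structure of the Majorized Flow}

Call $t\in\P$ \emph{progressive} if its target prices $p_i=v_i-t_i$ satisfy $p_1\le\dots\le p_n$. For $0\le j\le n$, define
\begin{equation}
\label{eq:B}
R_j=\max_{k\in[n]}v_k(F_j-F_{k-1}),\qquad B_j=\sum_{i\le j}f_iv_i-R_j .
\end{equation}
Thus $R_j$ is the monopoly revenue from the first $j$ types. We have $B_0=0$, and $B_n=\OPT$ by \cref{eq:bbm}. Let $t^*$ maximize $\sum_if_i\ln(1+t_i)$ over $\P$.

\begin{lemma}
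\label{lem:structure}
The vector $t^*$ has the following properties.
\begin{enumerate}
\item[(a)] It is progressive, and $t^*_1\le\dots\le t^*_n$.
\item[(b)] $\Pre_m(t^*)\ge\Pre_m(t)$ for all $t\in\P$ and all $m$.
\item[(c)] $t^*_j$ is the slope on $[F_{j-1},F_j]$ of the lower convex envelope of the points $(F_0,B_0),\dots,(F_n,B_n)$. In particular, $\sum_if_it^*_i=\OPT$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $k$ \emph{blocks} $i$ if constraint $k$ of \cref{eq:P} is tight at $t^*$ and $t^*_i\ge d_{ik}$. Every $i$ is blocked, since otherwise $t^*_i$ could be increased. Let $k(i)$ be the smallest index that blocks $i$. We claim that
\begin{equation}
\label{eq:exchange}
t^*_j>t^*_i\quad\Longrightarrow\quad t^*_j\le d_{j,k(i)}.
\end{equation}
Suppose not, so that $t^*_j>d_{jk}$ for all $k\ge k(i)$. For small $\epsilon>0$, raise $t^*_i$ by $\epsilon/f_i$ and lower $t^*_j$ by $\epsilon/f_j$. In a constraint $k\ge k(i)$, the term of $j$ falls by $\epsilon$ and the term of $i$ rises by at most $\epsilon$. A constraint $k<k(i)$ is slack or has $t^*_i<d_{ik}$, so it also remains satisfied. The objective strictly increases because $t^*_j>t^*_i$, which is a contradiction.

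For (a), suppose that $t^*_j>t^*_i$, and let $k=k(i)$. Then $0<t^*_j-t^*_i\le d_{jk}-d_{ik}$. This forces $v_j>v_i$, and then $d_{jk}-d_{ik}\le v_j-v_i$. Hence $0\le t^*_j-t^*_i\le v_j-v_i$ for all $i<j$, which gives both statements.

For (b), observe that by \cref{eq:P}, every $t\in\P$ satisfies
\begin{equation}
\label{eq:cut}
\sum_{i\in S}f_it_i\le W_k+\sum_{i\in S}f_id_{ik},\qquad\forall S\subseteq[n],\ k\in[n].
\end{equation}
Fix $\tau\ge0$ and let $S=\{i:t^*_i\le\tau\}$. This set is nonempty because $t^*_1=0$. Let $k=\max_{i\in S}k(i)$. Every $i\in S$ has $t^*_i\ge d_{i,k(i)}\ge d_{ik}$, and every $j\notin S$ has $t^*_j\le d_{jk}$ by \cref{eq:exchange}. Since constraint $k$ is tight, $t^*$ satisfies \cref{eq:cut} with equality for this $S$ and $k$. So $t^*$ maximizes $\sum_{i\in S}f_it_i$ over $\P$, and \cref{lem:criterion} applies.

For (c), take $S=[j]$ with $j\ge1$. For $k\le j$, the right side of \cref{eq:cut} equals $\sum_{i\le j}f_iv_i-v_k(F_j-F_{k-1})$. For $k>j$, it equals $W_k$, which is at least its value $W_j$ at $k=j$. Its minimum over $k$ is therefore $B_j$, and so
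\begin{equation}
\label{eq:prefix}
\sum_{i\le j}f_it_i\le B_j,\qquad\forall t\in\P,\ j\in[n].
\end{equation}
By (a), the function $m\mapsto\Pre_m(t^*)$ is convex and has slope $t^*_j$ on $[F_{j-1},F_j]$. By \cref{eq:prefix}, its value at $F_j$ is at most $B_j$. Equality holds at $j=0$. By the proof of (b), it also holds at $j=n$ and whenever $t^*_j<t^*_{j+1}$. Hence this function is the lower convex envelope.
\end{proof}

In \cref{ex:running}, we have $(B_1,\dots,B_4)=(0,1,3,4)$, which gives $t^*=(0,1,\frac32,\frac32)$. The main work is to prove the following rounding theorem.

\begin{theorem}
\label{thm:round}
For every progressive $t\in\P$, there is an efficient scheme $\Z$ with $U(\Z)=t/2$.
\end{theorem}

\subsection{Open Signals}
\label{sec:open}

We build signals from low values to high values, leaving room for buyers who will be added later.

\begin{definition}[Open signal]
An \emph{open signal} is a triple $(\pi,x,w)$. It consists of a price $\pi>0$, a vector $x\in\R^n_{\ge0}$ of \emph{seated} buyers whose values are all at least $\pi$, and a mass $w\ge0$ of \emph{vacancies}. It has \emph{reach} $r\ge\pi$ if
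\begin{equation}
\label{eq:reach}
q\cdot\big(x(\ge q)+w\big)\le rw\quad\text{for all }q\in[\pi,r],\quad\text{with equality at }q=\pi.
\end{equation}
\end{definition}

Taking $q=r$ shows that all seated buyers have values below $r$. So \cref{eq:reach} says that if the vacancies were filled by buyers of value $r$, then both $\pi$ and $r$ would be optimal prices. Three facts follow directly. The \emph{empty} open signal $(v_j,0,w)$ has reach $v_j$. Multiplying $x$ and $w$ by the same non-negative factor preserves the reach. Finally, an open signal with reach $v_i$ can be \emph{closed} by filling its vacancies with type $i$. The result, if nonzero, is a signal whose lowest optimal price is $\pi$, and all of its buyers purchase.

The next lemma increases the reach.

\begin{lemma}[Extension]
\label{lem:extend}
Let $(\pi,x,w)$ have reach $r$, and let $\pi\le v_j\le r\le r'$. If we fill a fraction $1-r/r'$ of the vacancies with buyers of type $j$, then the resulting open signal has reach $r'$.
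\end{lemma}
\begin{proof}
Let $(\pi,x',w')$ be the result, so that $r'w'=rw$. For $q\le v_j$, which includes $q=\pi$, the left side of \cref{eq:reach} is unchanged. For $v_j<q\le r$, it does not increase. For $r<q\le r'$, it equals $qw'\le r'w'$.
\end{proof}

A \emph{bundle} with reach $r$ is a finite collection of open signals that all have reach $r$. Its \emph{size} is $\sum w$ and its \emph{worth} is $\sum w(r-\pi)$, where the sums are over its open signals. If the size is positive, the \emph{average price} of the bundle is
\[
\frac{\sum w\pi}{\sum w}=r-\frac{\text{worth}}{\text{size}}.
\]
We write $\theta\B$ for the bundle $\B$ with all masses multiplied by $\theta$. The price of an open signal never changes, so a buyer's surplus is determined when the buyer is seated.

\subsection{Rounding Progressive Flows}

Fix a progressive $t\in\P$, with supplies $y_{ji}$ as in \cref{sec:warmup}, and let $h_i=f_i/2$. For each type, we build a bundle that would give it the desired surplus. The construction may use up parts of the bundles of lower types, as long as those types are exactly compensated.

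\begin{lemma}
\label{lem:bundles}
There are bundles $\B_1,\dots,\B_n$ and numbers $\theta_{ji}\ge0$ for $j<i$ with the following properties. The bundle $\B_i$ has reach $v_i$, size at most $h_i$, and worth $h_it_i$. It is obtained from empty open signals and the bundles $\{\theta_{ji}\B_j\}_{j<i}$ by seating \emph{new} buyers of types below $i$. For every $j<i$:
\begin{enumerate}
\item[(I)] the new buyers of type $j$ have mass $y_{ji}/v_j$;
\item[(II)] their total surplus is $\theta_{ji}h_jt_j$; and
\item[(III)] $\theta_{ji}h_j\le y_{ji}/v_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\B_1,\dots,\B_{i-1}$ have been built. Write $h=h_i$, and let $r_j$ and $z_j(\cdot)$ be the breakpoints and lengths of type $i$. Every $\theta_{ji}$ is $0$ unless it is set below. If $t_i=0$, which includes the case $i=1$, let $\B_i$ contain no open signals. Otherwise we proceed in two phases.

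\medskip\noindent\emph{Phase 1: binary signals.} For $r\in[p_i,v_i]$, define
\[
\mu(r)=\sum_{j:\,z_j(r)>0}\frac{z_j(r)}{r-v_j}.
\]
The denominators are positive, because $z_j(r)>0$ implies $r>r_{j-1}\ge v_j$. We have $\mu(p_i)=0$, and $\mu$ is continuous on each interval $(r_{j-1},r_j]$. These intervals partition $(p_i,v_i]$, so $\mu$ is left-continuous. Hence there is a largest $\rho\in[p_i,v_i]$ with $\mu(\rho)\le1$.

For each $j$ with $z_j(\rho)>0$, take an empty open signal with price $v_j$ and vacancies of mass $\frac{\rho\,h\,z_j(\rho)}{v_j(\rho-v_j)}$, and extend it to reach $\rho$ using type $j$. This seats mass $h\,z_j(\rho)/v_j$ of type $j$ with zero surplus, and leaves vacancies of mass $h\,z_j(\rho)/(\rho-v_j)$. Together, these open signals form a bundle with reach $\rho$, size $h\mu(\rho)\le h$, and worth $h(\rho-p_i)$. If $\rho=v_i$, we take this bundle as $\B_i$, and (I)--(III) hold by \cref{eq:break}.

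Otherwise, let $j_0$ be the index with $r_{j_0-1}\le\rho<r_{j_0}$. All prices in the bundle are at most $v_{j_0}$, and $v_{j_0}\le\rho$. There are two cases.
\begin{itemize}
\item If $v_{j_0}<\rho$, then $\mu$ is continuous on $[\rho,r_{j_0}]$, since every denominator there is at least $\rho-v_{j_0}$. The maximality of $\rho$ gives $\mu(\rho)=1$.
\item If $v_{j_0}=\rho$, we add the empty open signal $(v_{j_0},0,h(1-\mu(\rho)))$. It has reach $\rho$ and contributes no worth.
\end{itemize}
In both cases, the bundle now has size exactly $h$ and worth $h(\rho-p_i)$. Its average price is therefore $p_i$.

\medskip\noindent\emph{Phase 2: extension with compensation.} We process $j=j_0,\dots,i-1$ in order. Step $j$ raises the reach from $r=\max\{\rho,r_{j-1}\}$ to $r'=r_j$, and does nothing if $r=r'$. We maintain the following invariant.
\begin{quote}
At the start of step $j$, the current bundle has reach $r$, size $h$, and average price $p_i$, and all of its prices are at most $v_j$.
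\end{quote}
The invariant implies $p_i\le v_j$. Since $t$ is progressive, we also have $p_i\ge p_j=v_j-t_j$. Therefore
\begin{equation}
\label{eq:key}
0\le v_j-p_i\le t_j.
\end{equation}
Assume that $r<r'$, and set
\[
\Delta=\frac{h(r'-r)}{v_j},\qquad \theta_{ji}=\frac{\Delta\,(v_j-p_i)}{h_jt_j},
\]
where $\theta_{ji}=0$ if $t_j=0$. In either case, \cref{eq:key} gives
\begin{equation}
\label{eq:theta}
\theta_{ji}h_jt_j=\Delta\,(v_j-p_i)\qquad\text{and}\qquad\theta_{ji}h_j\le\Delta.
\end{equation}
Thus $\theta_{ji}\B_j$ has reach $v_j$, size at most $\Delta$, and worth $\Delta(v_j-p_i)$. Add to it an empty open signal with price $v_j$ so that its size becomes exactly $\Delta$. We call the result the \emph{auxiliary bundle}. Its average price is $p_i$.

Now extend every open signal of the current and auxiliary bundles to reach $r'$, using type $j$. \cref{lem:extend} applies because all prices are at most $v_j$, and both reaches, $r$ and $v_j$, lie in $[v_j,r']$. The vacancies that remain have mass
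\[
h\cdot\frac r{r'}+\Delta\cdot\frac{v_j}{r'}=h,
\]
so the newly seated buyers have mass exactly $\Delta$.

Within each of the two bundles, the same fraction of every open signal's vacancies is filled, and both bundles have average price $p_i$. Hence the remaining vacancies have average price $p_i$, and the union of the two bundles satisfies the invariant for the next step. For the same reason, the newly seated buyers pay $p_i$ on average. By \cref{eq:theta}, their total surplus is $\Delta(v_j-p_i)=\theta_{ji}h_jt_j$.

After step $i-1$, the bundle has reach $v_i$, size $h$, and worth $h(v_i-p_i)=h_it_i$. We take it as $\B_i$. Phase 1 seats type $j$ at rate $h/v_j$ per unit length of the part of $(r_{j-1},r_j]$ below $\rho$, and Phase 2 does the same for the part above $\rho$. The total is $h(r_j-r_{j-1})/v_j=y_{ji}/v_j$, which proves (I). The buyers seated in Phase 1 get no surplus, which proves (II). Finally, (III) follows from \cref{eq:theta}, since $\Delta\le y_{ji}/v_j$.
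\end{proof}

\begin{proof}[Proof of \cref{thm:round}]
Let $\Theta_j=\sum_{i>j}\theta_{ji}$. By (III) and \cref{eq:supply}, we have $\Theta_j\le1$. For each $j$, close all open signals of $(1-\Theta_j)\B_j$ with type $j$.

We first check that every new buyer in \cref{lem:bundles} is counted exactly once. Let $\nu_i$ be the vector that records the seated mass of $\B_i$ for each pair of type and price. Let $a_i$ record the same data for the new buyers of $\B_i$. Then $\nu_i=a_i+\sum_{j<i}\theta_{ji}\nu_j$. Summing over $i$ gives
\[
\sum_j(1-\Theta_j)\nu_j=\sum_ia_i .
\]
So the type-$j$ buyers in the closed signals are the new type-$j$ buyers of the bundles $\B_i$ with $i>j$, together with those used to close $(1-\Theta_j)\B_j$.

By (I) and \cref{eq:supply}, the former have mass at most $h_j$. The latter also have mass at most $h_j$. Hence we use at most $f_j$ of type $j$, and revealing all remaining buyers gives an efficient scheme. By (II), the total surplus of type $j$ is
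\[
\Theta_jh_jt_j+(1-\Theta_j)h_jt_j=\frac{f_jt_j}2.\qedhere
\]
\end{proof}

\paragraph{Final Algorithm.} The number $\rho$ above may be irrational, so we use the construction only to show that a linear program is feasible. The algorithm has two steps.
\begin{itemize}
\item Compute $B_0,\dots,B_n$ from \cref{eq:B}, and compute $t^*$ from their lower convex envelope.
\item Find a solution to the following system in the variables $x^k_i\ge0$, where $1\le k\le i\le n$. Output the nonzero vectors $x^k$ as signals.
\end{itemize}
\begin{equation}
\label{eq:lp}
\begin{aligned}
\sum_{k\le i}x^k_i&=f_i,&&\forall i\in[n];\\
v_k\sum_{i\ge k}x^k_i&\ge v_l\sum_{i\ge l}x^k_i,&&\forall\,1\le k<l\le n;\\
\sum_{k\le i}x^k_i\,(v_i-v_k)&=\frac{f_it^*_i}2,&&\forall i\in[n].
\end{aligned}
\end{equation}

\paragraph{Analysis.} By \cref{lem:structure}(a) and \cref{thm:round}, some efficient scheme has surplus vector $t^*/2$. Letting $x^k$ be the sum of its signals with price $v_k$ gives a solution to \cref{eq:lp}. The algorithm therefore finds a solution in polynomial time.

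In any solution, $v_k$ is the lowest optimal price of each nonzero $x^k$. So the output $\Z$ is an efficient scheme with at most $n$ signals and $U(\Z)=t^*/2$. It is monotone by \cref{lem:structure}(a). By \cref{lem:relax} and \cref{lem:structure}(b), every scheme $\Z'$ and every $m$ satisfy
\[
\Pre_m(U(\Z'))\le\Pre_m(t^*)=2\cdot\Pre_m(U(\Z)).
\]
Hence $\Z$ is $2$-majorized.

For $\alpha\ge2$, apply $\Z$ to a $2/\alpha$ fraction of every type, and apply the efficient scheme that attains \cref{eq:bbm} to the rest. Type $i$ gets surplus at least $t^*_i/\alpha$, so the combined scheme is $\alpha$-majorized. By \cref{lem:structure}(c), its total consumer surplus is
\[
\frac2\alpha\cdot\frac{\OPT}2+\Big(1-\frac2\alpha\Big)\OPT=\Big(1-\frac1\alpha\Big)\OPT.
\]
This proves \cref{thm:main}.

\subsection{Extension to Pareto Weights}
\label{sec:weights}

To prove the upper bound in \cref{thm:weights}, we apply \cref{thm:round} to a different point. Let $p_j=(R_j-R_{j-1})/f_j$ and $t_j=v_j-p_j$. The function $m\mapsto\max_kv_k(m-F_{k-1})$ is convex and equals $R_j$ at $m=F_j$, so $p_1\le\dots\le p_n$. The maximum defining $R_j$ is attained at some $k\le j$, so $R_j\le R_{j-1}+f_jv_j$, and hence $t_j\ge0$.

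To check constraint $k$ of \cref{eq:P}, let $j\ge k$ be the largest index with $p_j\le v_k$. The left side of the constraint is
\[
\sum_{i\le j}f_i\big(\min\{v_i,v_k\}-p_i\big)=W_k+v_k(F_j-F_{k-1})-R_j\le W_k.
\]
So $t$ is a progressive point of $\P$. By \cref{thm:round}, there is an efficient scheme $\Z$ with $\sum_{i\le j}f_iU_i(\Z)=B_j/2$ for all $j$. By \cref{lem:relax} and \cref{eq:prefix}, this sum is at most $B_j$ in every scheme. Setting $\lambda_{n+1}=0$, we can write the objective as
\[
\sum_i\lambda_if_iU_i=\sum_j(\lambda_j-\lambda_{j+1})\sum_{i\le j}f_iU_i .
\]
All coefficients are non-negative, so $\Z$ is a $2$-approximation.

\section{Lower Bound on Majorization\texorpdfstring{: Proof of \cref{thm:lb}}{}}
\label{sec:lb}

As in the lower bound of $1.5$ in~\cite{BMSW24}, we use three types, where the middle type can receive surplus from below or supply it above. In our instance the top type is much more numerous than the middle type. This makes the two roles almost mutually exclusive.

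Let $\epsilon=\delta^2$, and take
\[
(v_1,v_2,v_3)=\big(1,\ 1+\epsilon,\ (1+\epsilon)(1+\delta)\big),\qquad (f_1,f_2,f_3)=\big(\epsilon,\ 1,\ 1/\delta\big).
\]
We leave the masses unnormalized, which does not affect any ratio. Let $m_0=f_1+f_2$.

\begin{lemma}
\label{lem:lb1}
We have $\OPT\ge1$, and some scheme $\Z'$ has $\Pre_{m_0}(U(\Z'))=U_2(\Z')=(1-\delta)\epsilon$.
\end{lemma}
\begin{proof}
In the signal $x=(\epsilon,1,0)$, the prices $v_1$ and $v_2$ earn the same revenue, so the price is $v_1$. In the signal $x'=(0,1,1/\delta)$, the prices $v_2$ and $v_3$ earn the same revenue, so the price is $v_2$. Sending $x'$ and revealing type $1$ gives total surplus $(v_3-v_2)/\delta=v_2\ge1$.

Let $\Z'$ send $(1-\delta)x$ and $\delta x'$, and reveal the remaining buyers. Then $U_1(\Z')=0$, $U_2(\Z')=(1-\delta)\epsilon$, and $U_3(\Z')=\delta(v_3-v_2)\ge\epsilon$. So the worst-off mass $m_0$ consists of types $1$ and $2$.
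\end{proof}

\begin{lemma}
\label{lem:lb2}
Every scheme $\Z$ has total consumer surplus at most $1-U_2(\Z)/\epsilon+3\delta$.
\end{lemma}
\begin{proof}
Let $y$ be the mass of type $2$ that is offered the price $v_1$, so that $U_2(\Z)=y\epsilon$. Every price is one of $v_1,v_2,v_3$, and signals with price $v_3$ give no surplus.

A signal $x$ with price $v_1$ satisfies $x_1+x_2+x_3\ge(1+\epsilon)(x_2+x_3)$, that is, $x_2+x_3\le x_1/\epsilon$. These signals therefore contain a total mass of at most $1$ of types $2$ and $3$. Their total surplus is at most $v_3-v_1=\delta+\delta^2+\delta^3\le2\delta$.

A signal $x$ with price $v_2$ satisfies $v_2(x_2+x_3)\ge v_3x_3$, so its surplus is $(v_3-v_2)x_3\le v_2x_2$. The total surplus of these signals is at most $(1+\epsilon)(1-y)\le1-y+\delta$.
\end{proof}

\begin{proof}[Proof of \cref{thm:lb}]
Let $\Z$ be $\alpha$-majorized. Type $1$ never gets surplus, so $U_2(\Z)\ge\Pre_{m_0}(U(\Z))$. By \cref{lem:lb1},
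\[
\frac{U_2(\Z)}{\epsilon}\ge\frac{1-\delta}\alpha\ge\frac1\alpha-\delta.
\]
By \cref{lem:lb2} and $\OPT\ge1$, the total consumer surplus of $\Z$ is at most $(1-1/\alpha+4\delta)\cdot\OPT$. Applying \cref{def:maj} to the whole population shows that it is also at least $\OPT/\alpha$. Hence $\alpha\ge2/(1+4\delta)$.
\end{proof}

The bound on $\alpha$ uses only that $\Z$ is an $\alpha$-approximation to the surplus of type $2$ and to the total surplus. These are the objectives with weights $\lambda=(1,1,0)$ and $\lambda=(1,1,1)$. So the same instance proves the lower bound in \cref{thm:weights}.

\section{Open Directions}

For fairness across groups, we have not determined the optimal factor. It lies between $2$ and $2e/(e-1)$, where the lower bound follows by making each type its own group. The majorized flow for groups need not be progressive, and then \cref{eq:key} can fail. Is the factor for groups strictly larger than $2$?

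We also assumed that the intermediary knows each buyer's value. If it only observes a noisy estimate, as in~\cite{CDHW20}, it cannot fill vacancies with buyers of a chosen value. It would be interesting to know what guarantee is possible there. Finally, one can ask whether a flow relaxation exists when the seller screens buyers with a menu of products or qualities.

\end{document}
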